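# Functional limit theorems and confidence bands for model-assisted estimators under strongly Rayleigh sampling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cardot, Goga and Lardin proved a functional central limit theorem (CLT) and the validity of simulated confidence bands for the regression estimator of a mean curve. They assumed a pointwise CLT, a fourth-order condition on the design, fourth moments, a non-vanishing sampling fraction, a fixed number of bounded covariates, and Hölder regularity above 1/2. We remove these assumptions for fixed-size strongly Rayleigh designs, which include stratified simple random, rejective, Sampford and ordered pivotal sampling. Only a Lindeberg condition, a leverage condition, and an equicontinuity condition on an independent sum replace them. Examples show that the last two are sharp. The proof rests on two new inequalities for strongly Rayleigh measures: a dimension-free convex comparison with independent sampling, and a dimension-free Lyapunov bound.

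## 1. Setting and previous results

A sample $s\subset U=\{1,\dots,N\}$ has indicator vector $\xi$ and inclusion probabilities $\pi_k>0$ and $\pi_{kl}$. Put
$$v_k=\pi_k(1-\pi_k),\qquad c_{kl}=\pi_k\pi_l-\pi_{kl}\quad(k\ne l).$$
The design is **strongly Rayleigh** (SR) if $\mathcal P(z)=E\prod_kz_k^{\xi_k}$ has no zero with all $\operatorname{Im}z_k>0$. Poisson, simple random, rejective, Sampford, ordered pivotal and Hermitian determinantal sampling are SR. So is any independent combination of these across strata [BBL, BJ].

Throughout, $\eta$ denotes a Poisson sample: the $\eta_k$ are independent Bernoulli$(\pi_k)$. The $g_k$ are independent standard normals, independent of everything else, and $E_g$ integrates over Gaussian variables only. Products of vectors are coordinatewise.

Let $(T,\rho)$ be a totally bounded semimetric space and put $\omega(f,\delta)=\sup_{\rho(r,t)\le\delta}|f(r)-f(t)|$. Processes $X_N$ are *asymptotically equicontinuous* (AEC) if $\omega(X_N,\delta_N)=o_P(1)$ whenever $\delta_N\to0$. Weak convergence in $\ell^\infty(T)$ to a process with uniformly continuous paths is equivalent to AEC together with finite-dimensional convergence [VW, §1.5].

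Unit $k$ carries a deterministic bounded function $Y_k$ on $T$ and a vector $x_k\in\mathbb R^p$. The population, the design, the sample size $n$ and $p$ may all depend on $N$, and $n\to\infty$. The target is $\mu=N^{-1}\sum_UY_k$. Assume $G=N^{-1}\sum_Ux_kx_k^\top$ is invertible and set
$$B=G^{-1}\frac1N\sum_Ux_kY_k,\qquad \hat G=\frac1N\sum_s\frac{x_kx_k^\top}{\pi_k},\qquad \hat B=\hat G^{-1}\frac1N\sum_s\frac{x_kY_k}{\pi_k}.$$
When $\hat G$ is singular, $\hat B$ may be defined arbitrarily. The residuals are $e_k=Y_k-x_k^\top B$ and $\hat e_k=Y_k-x_k^\top\hat B$. The model-assisted estimator is
$$\hat\mu=\frac1N\sum_Ux_k^\top\hat B+\frac1N\sum_s\frac{\hat e_k}{\pi_k}.$$

### Previous results

**Mean curves.** Cardot, Goga and Lardin [CGL1, Propositions 3.4–3.5] prove a functional CLT for $\sqrt n(\hat\mu-\mu)$ and justify Gaussian-simulation bands. They assume:

- $n/N$ converges in $(0,1)$, the $\pi_k$ and $\pi_{kl}$ are bounded below, and $\max|c_{kl}|=O(1/n)$ (A1–A2);
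- mean-square Hölder regularity $\beta>1/2$ (A3);
- a fixed number of bounded, nondegenerate covariates (A4–A5);
- a fourth-order inclusion condition and fourth moments (A6–A7);
- a pointwise CLT (A8).

Their sequel on high-entropy designs [CGL2] keeps the analogous assumptions on the design and the curves.

**Horvitz–Thompson processes.** Boistard, Lopuhaä and Ruiz-Gazen [BLR] treat distribution functions, assuming a scalar CLT and correlation bounds up to order four. Bertail, Chautru and Clémençon [BCC] and Pasquazzi [Pa] treat rejective sampling under entropy conditions. Pasquazzi identifies the lack of symmetrization as the obstacle to matching the theory for Poisson sampling.

The most general result I know is the Donsker theorem of Han and Wellner [HW], as corrected by Popov [Po]. It covers subgaussian designs, including negatively associated ones. It assumes an i.i.d. population, $\min\pi_k\ge\pi_0>0$, and finite-dimensional convergence. The constant in Popov's maximal inequality depends on $\pi_0$.

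**Finite-dimensional limits.** These have mostly been proved one design at a time [Há1, LM, CL]. Chen [Ch] shows that first- and second-order inclusion probabilities cannot guarantee them. For SR measures there are CLTs for a fixed number of counts [GLP, MS], a CLT derived from negative association [BJ], and scalar and matrix concentration inequalities [PP, KS, AP]. For a scalar response under complete randomization, Lei and Ding [LD] allow $p$ to grow under a leverage condition.

## 2. Results

Put
$$a_k=\frac{\sqrt n\,e_k}{N\pi_k},\qquad \hat a_k=\frac{\sqrt n\,\hat e_k}{N\pi_k},\qquad X=\sum_U(\xi_k-\pi_k)a_k,$$
$$\kappa=\max_k x_k^\top G^{-1}x_k,\qquad m=N\min_k\pi_k.$$
We use three conditions. Each involves the design only through $\pi$.

- **(L)** $\sup_N\sup_t\sum\pi_ka_k(t)^2<\infty$, and $\sum\pi_ka_k(t)^2\,1\{|a_k(t)|>\varepsilon\}\to0$ for each $t$ and $\varepsilon>0$.
- **(E)** The independent sum $W=\sum g_k\eta_ka_k$ is AEC.
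- **(R)** $\kappa p/m\to0$.

If $\kappa=O(p)$ and $m\asymp n$, then (R) says $p=o(\sqrt n)$.

With $b_{kl}=c_{kl}/\pi_{kl}$, the Sen–Yates–Grundy and Hansen–Hurwitz covariance estimators are
$$\hat\gamma^{\rm SYG}(r,t)=\sum_{\{k,l\}\subset s}b_{kl}\,(\hat a_k-\hat a_l)(r)\,(\hat a_k-\hat a_l)(t),$$
$$\hat\gamma^{\rm HH}(r,t)=\sum_s\hat a_k(r)\hat a_k(t)-\frac1n\sum_s\hat a_k(r)\sum_s\hat a_k(t).$$
Given either estimator $\hat\gamma$, let $\hat Z$ be a centered Gaussian process with covariance $\hat\gamma$, conditionally on $s$. Put $\hat\sigma(t)^2=\hat\gamma(t,t)$, and let $\hat c$ be the conditional $(1-\alpha)$-quantile of $\sup_t|\hat Z(t)|/\hat\sigma(t)$. The **band** is $\hat\mu\pm\hat c\,\hat\sigma/\sqrt n$.

Exact coverage requires the variance to be estimable. For that purpose only, we use:

- **(D)** $\pi_{kl}\ge c\,\pi_k\pi_l$ for a constant $c>0$, and $\max_{k\in s}d_k=O_P(1)$, where $d_k=\sum_{l\in s\setminus k}b_{kl}$.

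Condition (D) follows from $\max b_{kl}=O(1/n)$, and hence from (A2) of [CGL1]. It also holds for stratified simple random sampling with any number of strata and at least two sampled units in each, since then $b_{kl}\le1$ and $d_k\le1$.

**Theorem 1.** Consider fixed-size SR designs satisfying (L), (E) and (R). As in [CGL1], suppose that the covariance of $X$ converges pointwise to some $\gamma$.

**(a)** $\sqrt n(\hat\mu-\mu)$ converges weakly in $\ell^\infty(T)$ to a centered Gaussian process $Z$ with covariance $\gamma$ and uniformly continuous paths.

**(b)** Under (D), $\sup_{r,t}|\hat\gamma^{\rm SYG}(r,t)-\gamma(r,t)|=o_P(1)$. Suppose also that $\sigma(t)^2=\gamma(t,t)$ is bounded away from zero. Then the conditional distribution function of $\sup|\hat Z|/\hat\sigma$ converges uniformly, in probability, to that of $\sup|Z|/\sigma$. The SYG band covers $\mu$ with probability tending to $1-\alpha$.

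**(c)** If $\inf_t\gamma(t,t)>0$, the HH band has asymptotic coverage at least $1-\alpha$. No condition on the $\pi_{kl}$ is needed; they may vanish or be unknown.

To compare with [CGL1], take $T=[0,1]$ and consider, for constants $\lambda,C>0$,
$$\pi_k\ge\frac{\lambda n}N,\qquad \frac1N\sum Y_k(0)^2\le C,\qquad\frac1N\sum\big(Y_k(t)-Y_k(r)\big)^2\le C|t-r|^{2\beta}.\tag{H$_\beta$}$$

**Proposition 2.** Under (H$_\beta$), condition (L) holds if $N^{-1}\sum e_k(t)^21\{|e_k(t)|>\varepsilon\sqrt n\}\to0$ for all $t$ and $\varepsilon>0$. Condition (E) holds in each of these cases:

1. $\beta>1/2$.
2. $\beta>0$ and $\liminf n/N>0$.
3. $\beta>0$ and, for some $q>2$, $\sum\pi_k\|e_k\|_\infty^q=O(n)$ and $\log(N/n)=o(n^{1/2-1/q})$.

So, for SR designs, the assumptions of [CGL1] imply ours. Section 8 proves three sharpness statements:

- Case 1 fails at $\beta=1/2$ whenever $n/N\to0$.
- Condition (R) cannot be relaxed to $\kappa p/m=O(1)$.
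- Condition (E) is necessary for the process limits in the basic case of simple random sampling.

Theorem 1 rests on the next two inequalities. Neither requires a fixed sample size.

**Theorem 3 (comparison).** For every SR design and every even convex $\Phi:\mathbb R^N\to\mathbb R$,
$$E\,\Phi(\xi-\pi)\le E\,\Phi\big(15(\eta-\pi)\big).$$

This is an analogue, for all SR designs, of Hoeffding's comparison of sampling with and without replacement [Ho]. The constant does not depend on $\min\pi_k$. It supplies the missing symmetrization.

For $f\in C^4(\mathbb R^D)$, let $K_j=\sup_x\sum_{i_1,\dots,i_j}|\partial_{i_1}\cdots\partial_{i_j}f(x)|$.

**Theorem 4 (Lyapunov bound).** Let $\xi$ be SR and let $a_k\in\mathbb R^D$ be arbitrary. Let $Z$ be Gaussian with the same mean and covariance as $X=\sum(\xi_k-\pi_k)a_k$. Put $L_3=\sum v_k|a_k|_\infty^3$. If $K_2,K_3,K_4<\infty$, then
$$|Ef(X)-Ef(Z)|\le6\big(K_3+\sqrt{K_2K_4}\big)L_3.\tag{1}$$
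If every coordinate of $X$ has variance at least $\sigma^2>0$, then for an absolute constant $C$,
$$\sup_{R\text{ rectangle}}|P(X\in R)-P(Z\in R)|\le C(L_3/\sigma^3)^{1/4}\log^{7/8}(eD).\tag{2}$$

For example, suppose $|a_k|_\infty=O(n^{-1/2})$ and $\sigma$ is bounded below. Then (2) gives a simultaneous Gaussian approximation at $\exp(o(n^{1/7}))$ time points, with no regularity of the curves.

**Corollary 5.** Fix arrays of probabilities $\pi_k$ and arbitrary bounded functions $a_k$. The process $\sum(\xi_k-\pi_k)a_k$ is AEC under all SR designs with these inclusion probabilities if and only if it is AEC under Poisson sampling. In that case, under (L), it converges weakly to a Gaussian process whenever its covariance converges pointwise.

Systematic and cluster sampling are not SR in general. For non-SR designs we prove only Proposition 9, which still assumes a finite-dimensional CLT.

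## 3. Preliminaries

We use the following facts from [BBL].

- The SR class is closed under conditioning on coordinates and under $\xi\mapsto1-\xi$.
- SR vectors are negatively associated: increasing functions of disjoint sets of coordinates have nonpositive covariance.
- Every SR vector is a coordinate projection of a fixed-size SR vector.

By the last fact, it suffices to prove Theorems 3 and 4 for fixed size. In their proofs we allow $\pi_k=0$.

For fixed size $n$ we have $c_{kl}\ge0$ and $\sum_{l\ne k}c_{kl}=v_k$. Moreover, for $u\in\mathbb R^N$,
$$\operatorname{Var}(u\cdot\xi)=\sum_{k<l}c_{kl}(u_k-u_l)^2\le\sum\pi_ku_k^2-\frac1n(\pi\cdot u)^2.\tag{3}$$
This is Newton's inequality. Indeed, $y\mapsto\mathcal P(u+y\mathbf 1)$ is real-rooted, say equal to $\prod_{j\le n}(y+r_j)$. Comparing coefficients gives $\sum r_j=\pi\cdot u$ and $\sum r_j^2=\sum\pi_ku_k^2-\operatorname{Var}(u\cdot\xi)$. Now apply Cauchy–Schwarz. By projection, $\operatorname{Cov}\xi\preceq\operatorname{diag}\pi$ for every SR design.

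We also use four standard facts about a centered Gaussian vector or separable process $\Gamma$.

**(G1)** For any seminorm, $P(\|\Gamma\|\ge\frac12E\|\Gamma\|)\ge c$ and $P(\|\Gamma\|>uE\|\Gamma\|)\le2e^{-cu^2}$, with $c>0$ absolute [LT, Ch. 3]. Hence, for conditionally Gaussian $\Gamma_N$, we have $\|\Gamma_N\|=o_P(1)$ if and only if $E_g\|\Gamma_N\|=o_P(1)$. The same holds for $O_P(1)$.

**(G2)** Increasing the covariance in the positive semidefinite order increases expected seminorms and decreases the probabilities of symmetric convex sets (Anderson's inequality).

**(G3)** Let $d(r,t)^2=E(\Gamma_r-\Gamma_t)^2$. If a real process $V$ satisfies $P(|V_r-V_t|>u\,d(r,t))\le2e^{-cu^2}$ for all $r,t,u$, then $E\sup_{r,t}|V_r-V_t|\le C(c)\,E\sup_t\Gamma_t$ [Ta, §2.10].

**(G4)** If $\Gamma$ is bounded and has unit variances, then $\sup_t|\Gamma_t|$ has a continuous distribution function [CCK1].

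## 4. Proof of Theorem 3

We write $\xi-\pi$ as a conditional expectation of martingales in which only one coordinate jumps at a time. Revealing an SR sample in random order is a device used in [KS, CE]. The acceptance rule in Step 2 is borrowed from online rounding [Al].

**Step 1: revealing the sample.** Let $\tau_k$ be independent standard exponentials, independent of $\xi$. Put $A(t)=\{k\in s:\tau_k\le t\}$, and identify sets with their indicator vectors.

Given the history of $A$ up to time $t$, all samples $s\supset A(t)$ have the same likelihood, because $|s|=n$ is fixed. Hence $A$ is a Markov chain which adds unit $k$ at rate
$$q_k(A)=P(k\in s\mid A\subset s)\,1\{k\notin A\}.$$
When $q_k(A)>0$, put $Q_{kl}(A)=q_l(A)-q_l(A\cup k)$. These numbers have three properties:

- $Q_{kl}\ge0$, by conditional negative correlation.
- $\sum_lQ_{kl}=1$, since $\sum_lq_l(A)=n-|A|$.
- $q_kQ_{kl}$ is symmetric in $k,l$. For distinct $k,l\notin A$ it equals $q_kq_l-P(k,l\in s\mid A\subset s)$.

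Consequently,
$$q_l(A)\le\pi_l,\qquad\sum_kq_k(A)Q_{kl}(A)=q_l(A).\tag{4}$$
Write $q(t)=q(A(t))$.

**Step 2: marks.** When the chain jumps from $A$ to $A\cup k$, use fresh randomness to select at most one unit. Select $l$ with probability
$$\frac{Q_{kl}(A)}{2-\pi_l+q_l(A)}.$$
This is possible because the denominators are at least $1$. Let $H_l(t)$ indicate that $l$ has been selected at least once by time $t$.

The probability of not selecting $l$ at this jump is $(2-\pi_l+q_l(A\cup k))/(2-\pi_l+q_l(A))$. These factors telescope, so
$$E[H(t)\mid\xi,\tau]=\tfrac12\big(\pi-q(t)\big).\tag{5}$$
The pair $(A,H)$ is a Markov chain. By (4), $H_l$ jumps at rate
$$h_l=\frac{(1-H_l)\,q_l}{2-\pi_l+q_l}\le\pi_l.$$
By (5), $E[h(t)\mid\xi,\tau]=q(t)/2$.

**Step 3: the representation.** In the filtration of $(A,H)$, the processes
$$M(t)=A(t)-\int_0^tq,\qquad M'(t)=H(t)-\int_0^th$$
are martingales. By Step 2,
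$$2E[M'(t)\mid\xi,\tau]=\pi-q(t)-\int_0^tq.$$
Put $\theta=1-e^{-1}$. Multiplying by $e^{t-1}$ and integrating over $[0,1]$ turns the right side into $\theta\pi-\int_0^1q$. Since $E[A(1)\mid\xi]=\theta\xi$, we obtain
$$\xi-\pi=E\Big[\frac1\theta M(1)-\frac2\theta\int_0^1e^{t-1}M'(t)\,dt\ \Big|\ \xi\Big].\tag{6}$$
The coefficients in (6) have total absolute mass $w=\theta^{-1}+2<3.6$.

**Step 4: comparing each martingale.** Let $I=\{k:\pi_k\le1/2\}$, let $\tilde M$ be $M$ or $M'$, and let $\Psi$ be convex. For $t\le1$ we have $-\pi_k\le\tilde M_k(t)\le1$. Hence $y(t)=(\pi_k+\tilde M_k(t)/2)_{k\in I}$ stays in $[0,1]^I$.

For $y\in[0,1]^I$, put $F(y)=E\Psi(\eta^y-\pi1_I)$. Here $\eta^y$ has independent Bernoulli$(y_k)$ coordinates on $I$ and vanishes elsewhere.

The function $F$ is affine in each coordinate. The process $y$ has finite variation, and at most one of its coordinates jumps at a time. Therefore
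$$dF(y(t))=\nabla F(y(t-))\cdot dy(t),$$
so $F(y(t))$ is a martingale. Jensen's inequality, used twice, gives
$$E\Psi\big(\tfrac12\tilde M(t)1_I\big)\le EF(y(t))=F(y(0))=E\Psi\big((\eta-\pi)1_I\big)\le E\Psi(\eta-\pi).$$

**Step 5: conclusion.** Take $\Psi=\Phi(2w\,\cdot)$. By (6), Jensen's inequality and the evenness of $\Phi$,
$$E\Phi\big((\xi-\pi)1_I\big)\le E\Phi\big(2w(\eta-\pi)\big).$$
Step 4 used only that $\pi_k\le1/2$ on $I$. So the same argument, applied to $1-\xi$, gives the same bound with $I^c$ in place of $I$.

Apply both bounds to $\Phi(2\,\cdot)$ and use $\Phi(x+y)\le\frac12\Phi(2x)+\frac12\Phi(2y)$. This proves the theorem with constant $4w<15$. That suffices, because $c\mapsto\Phi(cx)$ is nondecreasing on $[0,\infty)$. ∎

The construction also gives the following.

**Lemma 6.** Let $\xi$ be SR and let $\psi$ be a nonnegative, increasing, subadditive set function. Then $P(\psi(\xi)>2\varepsilon)\le2P(\psi(\eta)>\varepsilon)$.

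*Proof.* We may assume fixed size. The sets $A(\log2)$ and $s\setminus A(\log2)$ have the same law. By (4), the chain $A$ can be built by thinning independent Poisson processes of rates $\pi_k$. Since $1-e^{-\pi_k\log2}\le\pi_k$, the set $A(\log2)$ is stochastically dominated by $\eta$. Subadditivity and a union bound finish the proof. ∎

## 5. Proof of Theorem 4

The key point is that conditioning on one unit changes the covariance by no more than the contribution of one other unit.

**Lemma 7.** Let $\xi$ be SR of fixed size, with $0<\pi_k<1$. Let $w_l=c_{kl}/v_k$ for $l\ne k$; this is a probability vector. Then for all $u\in\mathbb R^N$,
$$\big|\operatorname{Var}(u\cdot\xi\mid\xi_k=0)-\operatorname{Var}(u\cdot\xi\mid\xi_k=1)\big|\le\sum_{l\ne k}w_lu_l^2.$$

*Proof.* We may drop coordinate $k$ from $u$. Let $\mathcal P_i$ be the generating polynomial of $(\xi_l)_{l\neq k}$ given $\xi_k=i$, and put $\Theta=\mathcal P_0/\mathcal P_1$. Then $\Theta$ is homogeneous of degree one, $\Theta(\mathbf 1)=1$, and $\nabla\Theta(\mathbf 1)=w$.

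Suppose all $z_l$ lie in the upper half-plane. Then $\mathcal P_1(z)\ne0$. Also $\operatorname{Im}\Theta(z)\ge0$: otherwise $z_k=-(1-\pi_k)\Theta(z)/\pi_k$ would give a forbidden zero of $\mathcal P=\pi_kz_k\mathcal P_1+(1-\pi_k)\mathcal P_0$.

Thus the real rational function $\varphi(y)=\Theta(u+y\mathbf 1)$ has nonnegative imaginary part on the upper half-plane. Its poles are therefore real and simple, with negative residues. So the coefficient of $1/y$ in its expansion at infinity is nonpositive. By homogeneity,
$$\varphi(y)=y\,\Theta(\mathbf 1+u/y)=y+w\cdot u+\frac{u^\top\nabla^2\Theta(\mathbf 1)u}{2y}+O(y^{-2}).$$
Hence $u^\top\nabla^2\Theta(\mathbf 1)u\le0$. (This is the classical concavity of such ratios of stable polynomials.)

The difference of the two conditional variances equals
$$\frac{d^2}{dt^2}\log\Theta\big((e^{tu_l})_l\big)\Big|_{t=0}=u^\top\nabla^2\Theta(\mathbf 1)u+\sum w_lu_l^2-(w\cdot u)^2\le\sum w_lu_l^2.$$
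Passing to $1-\xi$ exchanges the two variances and preserves $w$, which gives the other inequality. ∎

**Proof of (1).** We use Lindeberg replacement in random order, replacing the unrevealed part of the sum by a Gaussian with its *conditional* mean and covariance. Put $K=K_3+\sqrt{K_2K_4}$. By translating $f$, we may work with $\sum\xi_la_l$.

*One step.* Fix $k$ with $0<\pi_k<1$. Let $\nu_i$ and $V_i$ be the mean and covariance of $\sum\xi_la_l$ given $\xi_k=i$. Put
$$\Delta=\nu_1-\nu_0=a_k-\sum w_la_l,\qquad r^2=|a_k|_\infty^2+\sum w_l|a_l|_\infty^2.$$
Then $|\Delta|_\infty\le\sqrt2\,r$.

A symmetric bilinear form that is bounded on the diagonal by $\sum w_lu_l^2$ is bounded at $(u,u')$ by $(\sum w_lu_l^2)^{1/2}(\sum w_lu_l'^2)^{1/2}$. So, by Lemma 7, every entry of $V_1-V_0$ is at most $r^2$ in absolute value.

For $x\in[0,1]$, let $Z_x$ be Gaussian with mean $\nu_0+x\Delta$ and covariance
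$$V_x=(1-x)V_0+xV_1+x(1-x)\Delta\Delta^\top.$$
At $x=\pi_k$ these are the unconditional mean and covariance. The entries of $\dot V_x=dV_x/dx$ are at most $3r^2$ in absolute value. Put $\psi(x)=Ef(Z_x)$ and
$$\epsilon_k=|\pi_k\psi(1)+(1-\pi_k)\psi(0)-\psi(\pi_k)|.$$

Let $\mathcal D=\Delta\cdot\nabla$ and $\mathcal L_x=\frac12\sum_{ij}(\dot V_x)_{ij}\partial_i\partial_j$. Gaussian interpolation gives $\psi'(x)=E(\mathcal D+\mathcal L_x)f(Z_x)$. Since $d\mathcal L_x/dx=-\mathcal D^2$, the second-order terms cancel in the next derivative:
$$\psi''(x)=E(2\mathcal D\mathcal L_x+\mathcal L_x^2)f(Z_x).$$
Therefore
$$\epsilon_k\le\tfrac12v_k\sup|\psi''|\le v_k\Big(\tfrac3{\sqrt2}K_3r^3+\tfrac98K_4r^4\Big).$$

We also have $\epsilon_k\le4v_kK_2r^2$. Indeed, replacing $V_0$ and $V_1$ by $V_{\pi_k}$ costs at most $3v_kK_2r^2$, and the remaining second difference in the mean costs at most $v_kK_2r^2$.

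Combining the two bounds by $\min(a,b+c)\le b+\sqrt{ac}$ gives
$$\epsilon_k\le\tfrac3{\sqrt2}Kv_kr^3\le3K\Big(v_k|a_k|_\infty^3+\sum_{l\ne k}c_{kl}|a_l|_\infty^3\Big).$$
Set $\epsilon_k=0$ when $v_k=0$. Since $\sum_{k\ne l}c_{kl}=v_l$, we get $\sum_k\epsilon_k\le6KL_3$.

*Induction on $N$.* For $N=1$ the sample is deterministic. For $N>1$, condition on $\xi_k$ and apply the induction hypothesis to the other units. Since $E\operatorname{Var}(\xi_l\mid\xi_k)\le v_l$, the total error is at most
$$\epsilon_k+6K\big(L_3-v_k|a_k|_\infty^3\big).$$
This holds for every $k$. Its average over $k$ is at most $6KL_3$, which proves (1).

**Proof of (2).** We use the smoothing of [CCK2]. Write a rectangle as $\{\max_{j\le 2D}\ell_j\le0\}$, where each $\ell_j$ is a signed coordinate plus a constant. With $b=\log(2D)/\delta$, the function $b^{-1}\log\sum e^{b\ell_j}$ is within $\delta$ of $\max\ell_j$, and it has $K_j\le Cb^{j-1}$ for $j\le4$.

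Composing it with a smooth step of width $\delta$ gives upper and lower approximations of the indicator of the rectangle. They agree with the indicator outside $\{|\max\ell_j|\le2\delta\}$, and they satisfy $K_j\le C\delta^{-j}\log^{j-1}(eD)$.

Nazarov's inequality [CCK2, Lemma A.1] says that this exceptional set has $Z$-probability at most $C\delta\sqrt{\log(eD)}/\sigma$. By (1), the error in (2) is at most
$$C\delta\sqrt{\log(eD)}/\sigma+CL_3\delta^{-3}\log^2(eD).$$
Choose $\delta^4=\sigma L_3\log^{3/2}(eD)$. ∎

**Finite-dimensional convergence.** Assume (L), and let $u$ be a fixed linear combination of the vectors $a(t)=(a_k(t))_k$. Truncating at a level $\varepsilon_N\to0$ that decreases slowly enough, we can write
$$u=u'+u'',\qquad|u'|_\infty\le\varepsilon_N,\qquad\sum\pi_ku_k'^2=O(1),\qquad\sum\pi_ku_k''^2\to0.\tag{7}$$
The variance of $u''\cdot\xi$ tends to zero. For $u'$ we have $L_3=O(\varepsilon_N)$. Apply (1) to sines and cosines. It follows that, when its covariance converges, $X$ has Gaussian finite-dimensional limits with the limiting covariance.

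## 6. Transfer in probability

**Lemma 8.** Let $\|\cdot\|=\|\cdot\|_N$ be seminorms on $\mathbb R^N$, and let $\xi$ be SR.

1. If $\|\eta-\pi\|=o_P(1)$, then $\|\xi-\pi\|=o_P(1)$.
2. If $\|g\eta\|=o_P(1)$, then $E_g\|g\xi\|=o_P(1)$.
3. If $\|g\eta\|=o_P(1)$ and $\|y\|^2\le C\sum y_k^2/\pi_k$ for all $y$, then $\|\xi-\pi\|=o_P(1)$.

*Proof.* Suppose that $\chi$ has independent symmetric coordinates in $\{-1,0,1\}$ and that $\|\chi\|=o_P(1)$. We claim there are deterministic sets $J=J_N$ with
$$\sum_{k\in J}P(\chi_k\ne0)\to0,\qquad E\|\chi1_{J^c}\|\to0.\tag{8}$$
Choose $\varepsilon_N\to0$ with $P(\|\chi\|>\varepsilon_N)\to0$, and let $J=\{k:\|1_{\{k\}}\|>\varepsilon_N\}$. By Lévy's inequalities, both $P(\chi1_J\ne0)$ and $P(\|\chi1_{J^c}\|>\varepsilon_N)$ are at most $2P(\|\chi\|>\varepsilon_N)$. The first bound and independence give the first part of (8).

Hoffmann-Jørgensen's inequality [LT, Proposition 6.8] says that a sum $S$ of independent symmetric vectors $S_k$ satisfies $E\|S\|\le6E\max\|S_k\|+6t$ whenever $P(\|S\|>t)\le1/24$. Thus $E\|\chi1_{J^c}\|\le12\varepsilon_N$ for large $N$, proving (8).

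*Part 1.* Take $\chi=\eta-\eta'$, with $\eta'$ an independent copy of $\eta$. By (8) and Jensen's inequality, $E\|(\eta-\pi)1_{J^c}\|\to0$. Theorem 3 then gives $E\|(\xi-\pi)1_{J^c}\|\to0$.

It also follows that $\|(\eta-\pi)1_J\|=o_P(1)$. Since $\sum_Jv_k\to0$, with probability tending to one both $\xi1_J$ and $\eta1_J$ equal the deterministic vector obtained by rounding $\pi1_J$. Hence $\|(\xi-\pi)1_J\|=o_P(1)$.

*Part 2.* Apply (G1) and Lemma 6 with $\psi(A)=E_g\|g1_A\|$.

*Part 3.* Take $\chi_k=\operatorname{sign}(g_k)\eta_k$. Jensen's inequality gives $E_g\|\chi\|\le E_g\|g\eta\|/E|g_1|=o_P(1)$, so (8) applies. Symmetrization gives $E\|(\eta-\pi)1_{J^c}\|\le2E\|\chi1_{J^c}\|\to0$.

Also $\sum_J\pi_k\to0$. So $P(\eta1_J\neq0)\to0$ and $\|\pi1_J\|^2\le C\sum_J\pi_k\to0$. Thus $\|\eta-\pi\|=o_P(1)$, and part 1 applies. ∎

**Proof of Corollary 5.** Apply Lemma 8(1) to $\|y\|=\omega(\sum y_ka_k,\delta_N)$. The converse holds because Poisson sampling is SR. The finite-dimensional limits were obtained in Section 5. ∎

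## 7. Proof of Theorem 1

A linear change of covariates leaves the estimator, the residuals and $\kappa$ unchanged. So assume $G=I_p$. Then $|x_k|^2\le\kappa$ and $N^{-1}\sum|x_k|^2=p$. Put
$$S(t)=\sum(\xi_k-\pi_k)x_ka_k(t),\qquad W^\xi=\sum g_k\xi_ka_k.$$

**Step 1: three estimates.** We show that, for every $\delta_N\to0$,
$$\omega(X,\delta_N)=o_P(1),\qquad E_g\,\omega(W^\xi,\delta_N)=o_P(1),\qquad\sup_t|S(t)|=O_P(\sqrt\kappa).\tag{9}$$
The first two follow from (E) and Lemma 8(2)–(3), applied to $\|y\|=\omega(\sum y_ka_k,\delta_N)$. The extra hypothesis of Lemma 8(3) follows from (L) and Cauchy–Schwarz.

For the third, condition on $\eta$ and let $\Gamma_t=\kappa^{-1/2}\sum g_k\eta_kx_ka_k(t)$. Then
$$E_g|\Gamma_r-\Gamma_t|^2\le E_g\big(W(r)-W(t)\big)^2.$$
Adjoin to $T$ a point at which all $a_k$ vanish. By (G1), we may apply (G3) to the real process $|\Gamma_t|$. This gives $E_g\sup|\Gamma_t|\le CE_g\sup|W(t)|$. The right side is $O_P(1)$, by (E), (L), total boundedness and (G1).

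For any $\varepsilon_N\to0$, Lemma 8(3) therefore applies to
$$\|y\|=\varepsilon_N\kappa^{-1/2}\sup_t\Big|\sum y_kx_ka_k(t)\Big|.$$
It gives $\varepsilon_N\kappa^{-1/2}\sup|S|=o_P(1)$. Since $\varepsilon_N$ was arbitrary, (9) follows.

**Step 2: proof of (a).** Let $\zeta=N^{-1}\sum(\xi_k/\pi_k-1)x_k$. From $\operatorname{Cov}\xi\preceq\operatorname{diag}\pi$,
$$E|\zeta|^2\le\sum\frac{|x_k|^2}{N^2\pi_k}\le\frac pm,\qquad E\|\hat G-I_p\|_F^2\le\sum\frac{|x_k|^4}{N^2\pi_k}\le\frac{\kappa p}m.\tag{10}$$
So $\|\hat G^{-1}\|\le2$ with probability tending to one. Since $\sum_Ux_ke_k=0$, on that event
$$\sqrt n(\hat B-B)=\hat G^{-1}S,\qquad\sqrt n(\hat\mu-\mu)=X-\zeta^\top\hat G^{-1}S.$$
The last term is $O_P(\sqrt{\kappa p/m})=o_P(1)$, uniformly in $t$. The process $X$ is AEC by (9), and it has the required finite-dimensional limits by Section 5. This proves (a).

**Step 3: covariance estimation with the true residuals.** Both estimators have the form $\hat a(r)^\top\Lambda\hat a(t)$, with $\Lambda\succeq0$ supported on $s\times s$. Their operator norms satisfy $\|\Lambda^{\rm SYG}\|\le2\max_sd_k$ and $\|\Lambda^{\rm HH}\|\le1$. Fix $u=a(r)\pm a(t)$ and split it as in (7).

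For SYG, $E\,y^\top\Lambda y=\operatorname{Var}(y\cdot\xi)$ for every $y$, by (3). Hence $u''^\top\Lambda u''\to0$ in $L^1$, and by Cauchy–Schwarz so does the cross term.

Put $h_{kl}=(u_k'-u_l')^2\le4\varepsilon_N^2$. For disjoint pairs, $\operatorname{Cov}(\xi_k\xi_l,\xi_{k'}\xi_{l'})\le0$ by negative association. For distinct $k,l,l'$, conditional negative correlation gives $E\xi_k\xi_l\xi_{l'}\le\pi_{kl}\pi_{kl'}/\pi_k$. The coefficients $b_{kl}h_{kl}$ are nonnegative, so
$$\operatorname{Var}(u'^\top\Lambda u')\le\sum_{k<l}\pi_{kl}b_{kl}^2h_{kl}^2+\sum_k\frac1{\pi_k}\Big(\sum_{l\ne k}c_{kl}h_{kl}\Big)^2\le4\varepsilon_N^2\,(\max b_{kl}+2)\operatorname{Var}(u'\cdot\xi).$$
The last step uses $\sum_lc_{kl}\le\pi_k$. The bound tends to zero by (D). By polarization, $a(r)^\top\Lambda^{\rm SYG}a(t)\to\gamma(r,t)$ in probability.

For HH, (7) and $\operatorname{Var}(\sum\xi_ku_k'^2)\le\sum\pi_ku_k'^4\to0$ give $\sum_su_k^2=\sum\pi_ku_k^2+o_P(1)$. Also $\sum_su_k=\pi\cdot u+O_P(1)$ and $\pi\cdot u=O(\sqrt n)$. Hence
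$$a(r)^\top\Lambda^{\rm HH}a(t)=\gamma_N^+(r,t)+o_P(1),\qquad\gamma_N^+(r,t)=a(r)^\top\Big(\operatorname{diag}\pi-\frac{\pi\pi^\top}n\Big)a(t).$$
The kernels $\gamma_N^+$ are uniformly bounded. By (3), they dominate the covariance of $X$.

**Step 4: estimated residuals and uniformity.** We have $\hat a_k-a_k=-x_k^\top\hat G^{-1}S/(N\pi_k)$. Also $\sum_s|x_k|^2/(N\pi_k)^2=O_P(p/m)$, as in (10). By (9) and (R),
$$\sup_t\sum_s(\hat a_k-a_k)(t)^2=o_P(1),\qquad E_g\sup_t\Big|\sum_sg_k(\hat a_k-a_k)(t)\Big|=o_P(1).$$
Since $\|\Lambda\|=O_P(1)$, the first estimate gives $\hat\gamma(r,t)=a(r)^\top\Lambda a(t)+o_P(1)$ for fixed $r,t$. The second, with (G2) and (9), gives
$$E_g\,\omega(\hat Z,\delta_N)\le\|\Lambda\|^{1/2}E_g\,\omega\Big(\sum_sg_k\hat a_k,\delta_N\Big)=o_P(1).\tag{11}$$

Let $\hat d(r,t)$ be the conditional standard deviation of $\hat Z(r)-\hat Z(t)$. By (11), $\sup_{\rho(r,t)\le\delta_N}\hat d(r,t)=o_P(1)$. Total boundedness then gives $\sup\hat\sigma=O_P(1)$. Moreover,
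$$|\hat\gamma(r,t)-\hat\gamma(r',t')|\le(\sup\hat\sigma)\big(\hat d(r,r')+\hat d(t,t')\big).$$
So $\hat\gamma$ is AEC on $T\times T$. For SYG, pointwise convergence therefore upgrades to uniform convergence, to $\gamma^\circ:=\gamma$.

For HH, every subsequence has a further subsequence along which $\gamma_N^+$ converges on a countable dense set. Along it, $\hat\gamma$ converges uniformly in probability to a uniformly continuous kernel $\gamma^\circ\succeq\gamma$. It suffices to prove (c) along such subsequences.

**Step 5: coverage.** By (11) and Step 4, $\hat Z$ converges weakly to a centered Gaussian process $Z^\circ$ with covariance $\gamma^\circ$ and uniformly continuous paths. The convergence also holds conditionally on $s$, in probability, in the bounded Lipschitz metric. Indeed, on a finite net this follows from convergence of the covariance matrices, and (11) controls the error of passing to the net.

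Put $\sigma^\circ(t)^2=\gamma^\circ(t,t)$, which is bounded away from zero. The distribution function $F$ of $\sup|Z^\circ|/\sigma^\circ$ is continuous, by (G4). So the conditional distribution function of $\sup|\hat Z|/\hat\sigma$ converges uniformly to $F$, in probability.

For small $\varepsilon>0$, choose $c_\pm$ with $F(c_\pm)=1-\alpha\pm\varepsilon$. Then $P(c_-\le\hat c\le c_+)\to1$. By (a),
$$\sup_t\sqrt n\,|\hat\mu-\mu|/\hat\sigma\ \Rightarrow\ \sup_t|Z|/\sigma^\circ.$$
For SYG the limit has distribution function $F$, which proves (b). For HH, (G2) gives $P(\sup|Z|/\sigma^\circ<c_-)\ge F(c_-)=1-\alpha-\varepsilon$. The portmanteau theorem then proves (c). ∎

## 8. Hölder curves and sharpness

**Proof of Proposition 2.** The vector $e(t)$ is an orthogonal projection of $Y(t)$, and the projection does not depend on $t$. So the bounds in (H$_\beta$) hold for $e$ as well. Since $\pi_ka_k^2\le e_k^2/(\lambda N)$ and $|a_k|\le|e_k|/(\lambda\sqrt n)$, the claim about (L) follows. Similarly,
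$$\sum\pi_k\big(a_k(t)-a_k(r)\big)^2\le C|t-r|^{2\beta}.\tag{12}$$
In case 1, Kolmogorov's chaining bound gives $E\omega(W,\delta)\le C\delta^{\beta-1/2}$.

For the other cases, let $\delta_i=2^{-2^i}$. Let $\Delta_i$ be the maximum of $|W(r)-W(t)|$ over $r,t\in\delta_{i+1}\mathbb Z\cap[0,1]$ with $|r-t|\le\delta_i$. Rounding down to successive grids gives
$$\omega(W,\delta_I)\le3\sum_{i\ge I}\Delta_i.$$
Let $R_i$ be the maximum of $\sum\eta_k(a_k(r)-a_k(t))^2$ over the same pairs. The logarithm of the number of pairs is $O(2^i)$, so $E_g\Delta_i\le C(2^iR_i)^{1/2}$. By (12) and $\pi_k\ge\lambda n/N$, we have $R_i\le C(N/n)\delta_i^{2\beta}$. Thus
$$E\Delta_i\le C2^{i/2}\sqrt{N/n}\;\delta_i^\beta,\tag{13}$$
which settles case 2.

In case 3, choose $\varepsilon_N$ with $\varepsilon_Nn^{1/2-1/q}\to\infty$ and $\varepsilon_N\log(eN/n)\to0$. By Markov's inequality, with probability tending to one $\eta$ contains no unit with $\|a_k\|_\infty>\varepsilon_N$. Delete those units.

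Then $R_i$ is a maximum of sums of independent variables in $[0,4\varepsilon_N^2]$. The exponential-moment bound gives $ER_i\le C(\delta_i^{2\beta}+\varepsilon_N^22^i)$, so
$$E\Delta_i\le C\big(2^{i/2}\delta_i^\beta+\varepsilon_N2^i\big).\tag{14}$$
Choose $j_N$ with $j_N/\log(eN/n)\to\infty$ and $\varepsilon_Nj_N\to0$. Use (14) when $2^i\le j_N$. Otherwise use (13), noting that then $\sqrt{N/n}\le\delta_i^{-\beta/2}$ for large $N$. This gives
$$E\omega(W,\delta_I)\le C\sum_{i\ge I}2^{i/2}\delta_i^{\beta/2}+C\varepsilon_Nj_N.$$
Let $N\to\infty$ and then $I\to\infty$. ∎

**The exponent in case 1 is sharp whenever $n/N\to0$.** This is a finite-population counterpart of the i.i.d. threshold in [Ha]. Use simple random sampling and $x_k=1$. Let $J=\lceil N/n\rceil$. For $k\le J$, let $\phi_k$ be the tent of height one on $[(k-1)/J,k/J]$, and let $\phi_k=0$ otherwise. Put
$$Y_k=(-1)^k+\sqrt n\,\phi_k.$$
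The mean-square increment is at most $(n/N)\,4J|t-r|\le8|t-r|$, so (H$_{1/2}$) holds. At each $t$, at most one tent is nonzero, and it contributes $O(n/N)$ to the mean square. Hence (L), (R) and (D) hold, and $\gamma\equiv1$.

Up to a term constant in $t$, $\sqrt n(\hat\mu-\mu)$ equals $\sum_k(\xi_k-n/N)\phi_k$. With probability at least $1-(1-n/N)^J\ge1-e^{-1}$, some $k\le J$ is sampled. The modulus of continuity at scale $1/J\to0$ is then at least $1-n/N$. So the functional CLT fails.

**Condition (R) is sharp.** Let $T$ be a single point. Take $p$ strata of size $2p$, and draw a simple random sample of size $p$ in each. In each stratum, half the units have $(z_k,Y_k)=(1,2)$ and half have $(z_k,Y_k)=(2,-1)$. Let $x_k$ be $z_k$ times the indicator vector of the stratum of $k$.

Then $B=0$, $n=m=p^2$ and $\kappa p/m=8/5$. Conditions (L), (E) and (D) hold.

Let $f_h$ be the sample proportion of $z=2$ in stratum $h$. The $f_h$ are independent, with mean $1/2$, variance $1/(8p-4)$ and fourth central moment $O(p^{-2})$. Direct calculation gives $X=-3\sum_h(f_h-\frac12)$ and
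$$\sqrt n(\hat\mu-\mu)-X=\sum_{h=1}^p\frac{4(f_h-\frac12)^2}{1+3f_h}\ \xrightarrow{P}\ \frac15.$$
The limit law is therefore $\mathcal N(1/5,9/8)$, which is not centered. This is the type of bias studied in [LD].

**Condition (E) is necessary for simple random sampling.** Take $x_k=1$ and $n/N\le1-c$. Suppose that $\sqrt n(\hat\mu-\mu)=X$ and the simulated SYG process $\hat Z$ are both AEC.

Here $b_{kl}=b=(1-n/N)/(n-1)$. We may realize $\hat Z$ as $\sqrt{nb}\,(W^\xi-\bar gX)$, where $\bar g$ is the sample mean of the $g_k$. Since $nb\ge c$, the process $W^\xi$ is AEC.

With probability tending to one, $\eta$ has at most $2n$ units. It can then be covered by two sets, each uniformly distributed among the sets of size $n$. Apply (G1) and the monotonicity and subadditivity of $A\mapsto E_g\,\omega(\sum_Ag_ka_k,\delta_N)$. This gives (E).

## 9. Complements

**Discrete observation times.** Let $I_N$ denote linear interpolation on a grid of $[0,1]$ with mesh $\delta_N\to0$. Using interpolated curves replaces $\hat\mu$ and $\hat Z$ by $I_N\hat\mu$ and $I_N\hat Z$. Since $\|I_Nf-f\|_\infty\le\omega(f,\delta_N)$, Theorem 1 remains true provided $\sqrt n\|I_N\mu-\mu\|_\infty\to0$. The grid condition $\delta_N^{2\beta}=o(1/n)$ of [CGL1] implies this.

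**The covariance estimator of [CGL1].** That paper uses the Horvitz–Thompson form, whose matrix is
$$\Lambda^{\rm HT}=\Lambda^{\rm SYG}+\operatorname{diag}\big(\xi_k(1-\pi_k-d_k)\big).$$
Suppose the design is SR and $\max b_{kl}=O(1/n)$. Given $k\in s$, the variable $d_k$ has mean $1-\pi_k$ and is a sum of negatively associated terms in $[0,C/n]$. Chernoff's bound and a union bound give, for $0<\varepsilon\le1$,
$$P\Big(\max_{k\in s}|d_k-1+\pi_k|>\varepsilon\Big)\le2ne^{-c\varepsilon^2n}.$$
Step 4 with $\Lambda=\operatorname{diag}\xi$ shows that $\sup_t\sum_s\hat a_k(t)^2=O_P(1)$. So this estimator is also consistent, uniformly on $T\times T$.

**Designs that are not SR.**

**Proposition 9.** Consider any fixed-size designs with $\operatorname{Cov}\xi\preceq C\operatorname{diag}\pi$. Assume (R) and (H$_\beta$) with $\beta>1/2$. Assume also that $X$ has centered Gaussian finite-dimensional limits with covariance $\gamma$. Then the conclusion of Theorem 1(a) holds.

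The conclusions of Theorem 1(b) hold for any positive semidefinite kernel $\hat\gamma(r,t)=\hat a(r)^\top\Lambda\hat a(t)$ such that $\Lambda$ is symmetric and supported on $s\times s$, $\|\Lambda\|=O_P(1)$, and $a(r)^\top\Lambda a(t)\to\gamma(r,t)$ in probability for all $r,t$.

*Proof.* By (12), the processes $X$, $W^\xi$ and $S/\sqrt\kappa$ have mean-square increments at most $C|t-r|^{2\beta}$. Their second moments at $0$ are bounded. Kolmogorov's chaining bound, which holds in any normed space, gives (9). Steps 2, 4 and 5 of Section 7 use nothing else about the design beyond the stated hypotheses. ∎

Under (A1)–(A7) of [CGL1], the bounds on $\operatorname{Cov}\xi$ and $\|\Lambda^{\rm HT}\|$ follow by summing rows. The pointwise convergence of $a(r)^\top\Lambda^{\rm HT}a(t)$ is their estimate of the term $A_1$ in Appendix A.3. Positive semidefiniteness is presupposed by their simulation procedure.

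Proposition 9 therefore contains their Propositions 3.4–3.5 for the estimator $\hat\mu$, with (A8) read as the joint CLT that their proof uses. It extends them to growing $p$ and to vanishing sampling fractions.
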